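\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\renewcommand{\H}{\mathbb H}
\renewcommand{\O}{\mathbb O}
\newcommand{\ca}{\mathfrak a}
\newcommand{\cg}{\mathfrak g}
\newcommand{\ch}{\mathfrak h}
\newcommand{\ck}{\mathfrak k}
\newcommand{\cn}{\mathfrak n}
\newcommand{\cp}{\mathfrak p}
\newcommand{\cs}{\mathfrak s}
\newcommand{\cv}{\mathfrak v}
\newcommand{\cz}{\mathfrak z}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Spin}{Spin}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\large\bf Singular orbits of cohomogeneity one actions\\ on hyperbolic spaces: a short proof}
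\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip\bigskip
{\small {\bf Abstract.} We give a short proof of the theorem of Berndt and Tamaru on cohomogeneity one actions on noncompact symmetric spaces of rank one. One trace identity shows that the Lie algebra of the stabilizer of a non-totally geodesic singular orbit splits along the nonnegative root spaces, and the orbit can then be read off. The moduli spaces for $\C H^n$, $\H H^2$ and $\O H^2$, and for codimension two in $\H H^n$, follow by comparing orthonormal frames.}

\thispagestyle{empty}

\section{Introduction}

The homogeneous hypersurfaces of a Riemannian manifold are the principal orbits of its cohomogeneity one actions, that is, of the isometric actions whose orbit space has dimension one. One wants to list these actions up to orbit equivalence, which identifies two of them when an isometry carries the orbits of the first to those of the second.

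For the real hyperbolic spaces the list goes back to Cartan \cite{Ca}. On a general hyperbolic space $\F H^n$, the actions without singular orbit were found by Berndt and Tamaru \cite{BT1}, and those with a totally geodesic singular orbit by Berndt and Br\"uck \cite{BB}. Berndt and Br\"uck also constructed actions whose singular orbit is not totally geodesic, starting from certain subspaces of a root space. The main theorem of Berndt and Tamaru in \cite{BT2} asserts that their construction gives all such actions, and decides when two of them are orbit equivalent. This completes the classification for $\C H^n$, $\H H^2$ and $\O H^2$. The linear algebra that remains for $\H H^n$ was settled later by D\'iaz-Ramos, Dom\'inguez-V\'azquez and Rodr\'iguez-V\'azquez \cite{DDR}.

The proof in \cite{BT2} obtains a fixed point at infinity from a theorem of Alekseevsky and Di Scala \cite{AD}. It then finds a solvable group transitive on the singular orbit, by means of a Levi decomposition and Cartan's fixed point theorem, and removes the compact components of this group in a series of bracket computations. Later approaches reach further, but have similar prerequisites. The structure theorem for arbitrary rank in \cite{BT3} rests on Mostow's theory of maximal subgroups \cite{Mo}, and Sanmart\'in-L\'opez and Solonenko \cite{SS} build on it to show that every singular orbit is an orbit of a subgroup of an Iwasawa group $AN$. The classification of minimal homogeneous submanifolds of $\C H^n$ by Cidre-D\'iaz and Dom\'inguez-V\'azquez \cite{CD} again starts from \cite{AD} and has to control compact components.

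In this note we prove the theorem of Berndt and Tamaru (Theorems \ref{reduction} and \ref{equivalence}, with the explicit lists in Theorems \ref{complex}--\ref{cayley}) without any of these tools. To the Lie algebra $\ch$ of the full stabilizer of the singular orbit we attach a vector $\mu$, given by an explicit trace, and observe that $\langle[\mu,X],X\rangle$ is a sum of squares for $X\in\ch$. This one identity shows that $\mu$ lies in $\ch$, that the orbit is totally geodesic if $\mu=0$, and that otherwise $\mu$ points to the fixed point at infinity. Since $\ad(\mu)$ preserves $\ch$, there are no compact components to remove. For the explicit lists we work with frames in place of subspaces, and so need neither the classifications of subspaces in \cite{BB} nor the orbit structure of $\Spin(7)$ on the Grassmannian of $4$-planes.

The vector $\mu$ is borrowed from geometric invariant theory: it is the moment map at the line $\Lambda^{\dim\ch}\ch$ in the exterior algebra of the isometry algebra. Our identity is a special case of the computations behind the self-adjointness of stabilizers of minimal vectors, due to Kempf and Ness \cite{KN} and Richardson and Slodowy \cite{RS}, and behind the study of critical points by Kirwan \cite{Ki} and Ness \cite{Ne}. Heber \cite{He} uses similar trace identities for Einstein solvmanifolds. We prove what we need directly. What appears to be new is the application to a singular orbit, where the slice representation forces $\mu$ to be tangent. The examples and their K\"ahler angles come from \cite{BB}, and the Cayley form from \cite{HL}.

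\section{Preliminaries}

Throughout, $M=\F H^n$ with $\F\in\{\R,\C,\H,\O\}$ and $n\geq2$, where $n=2$ for $\F=\O$. We write $I(M)$ for the isometry group and $G$ for its identity component. The group $I(M)$ is connected for $\F=\H,\O$. For $\F=\C$ it has one further component, which consists of the antiholomorphic isometries.

A point $o\in M$ determines an isotropy group $K\subset G$, a Cartan involution $\theta$ and a Cartan decomposition $\cg=\ck+\cp$, with $\cp=T_oM$. If $B$ is the Killing form, the inner product $\langle X,Y\rangle=-B(X,\theta Y)$ on $\cg$ is $\Ad(K)$-invariant, makes $\ck$ orthogonal to $\cp$, and satisfies
\begin{equation}\label{adjoint}
\langle[X,Y],Z\rangle=-\langle Y,[\theta X,Z]\rangle .
\end{equation}
We scale the metric of $M$ so that it agrees with this inner product on $\cp$.

A nonzero vector of $\cp$ spans a maximal abelian subspace $\ca\subset\cp$ and points to some $x$ in the ideal boundary $M(\infty)$. The group $G$ is transitive on the pairs $(o,x)$. Let $K_x$ be the stabilizer of $x$ in $K$, which is also the centralizer of $\ca$ in $K$. Taking the root $\alpha$ to be positive on the given vector, we have
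$$
\cg=\cg_{-2\alpha}+\cg_{-\alpha}+(\ck_x+\ca)+\cv+\cz,\qquad
\cv=\cg_\alpha,\qquad \cz=\cg_{2\alpha}=[\cv,\cv].
$$
With $\cn=\cv+\cz$, we call $\cg=\ck+\ca+\cn$ the Iwasawa decomposition determined by $o$ and $x$. The stabilizer of $x$ in $G$ is $K_xAN$, and $AN$ is simply transitive on $M$. The projection $\ca+\cn\to\cp$ identifies $\ca+\cn$ with $T_oM$. It is $K_x$-equivariant, keeps $\ca$, $\cv$, $\cz$ mutually orthogonal, and is a homothety on each of them.

We use the standard model $\cv=\F^{n-1}$, $\cz=\Im\F$ (see \cite{BTV}), with scalars acting on the right. Put $(u|w)=\sum\bar u_jw_j$. Up to constant factors, the inner product of $u,w\in\cv$ is $\Re(u|w)$ and their bracket is $\Im(u|w)$. For $\F=\C,\H,\O$ the group $K_x$ acts on $\cv$ as $U(n-1)$, as $Sp(n-1)Sp(1)$, and by the spin representation of $\Spin(7)$, respectively.

Let $V\subset\cv$ be a real subspace and $\cv_o$ its orthogonal complement in $\cv$. Then
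$$
\cs_V=\ca+\cv_o+\cz
$$
is a subalgebra of $\ca+\cn$. The connected subgroup $S_V\subset AN$ with this Lie algebra is closed, and the orbit $F_V=S_V\cdot o$ has normal space $V$ at $o$. Following \cite{DDR}, we call $V$ \emph{protohomogeneous} if its stabilizer in $K_x$ is transitive on the unit sphere of $V$.

As usual, an action means the action of a connected closed subgroup $H\subset G$. (A group with closed orbits has the same orbits, and the same fixed points at infinity, as its closure.) We need two general facts about cohomogeneity one actions; see \cite{BB}. First, such an action on $M$ has at most one singular orbit, that is, one orbit of codimension $\geq2$. Second, if $F=H\cdot o$ has codimension $\geq 2$, then by the slice theorem $H$ has cohomogeneity one exactly when $H_o$ is transitive on the unit sphere of the normal space $\nu_oF$. In that case $H$ is transitive on the unit normal bundle of $F$, so its orbits are the level sets of the distance from $F$. Consequently, two cohomogeneity one actions with singular orbits are orbit equivalent exactly when these orbits are congruent.

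\section{The reduction}

The aim of this section is to show that every non-totally geodesic singular orbit is one of the submanifolds $F_V$. We begin with an identity that holds for all subalgebras.

\begin{prop}\label{identity}
Let $\ch$ be a subalgebra of $\cg$ with orthonormal basis $E_1,\dots,E_d$, and define $\mu\in\cg$ by
$$
\langle\mu,Y\rangle=\sum_i\langle[Y,E_i],E_i\rangle\qquad(Y\in\cg).
$$
Then $\mu$ lies in $\cp$ and is fixed by every element of $K$ that normalizes $\ch$. Moreover,
\begin{equation}\label{squares}
\langle[\mu,X],X\rangle=\sum_i\big|[\theta X,E_i]^\perp\big|^2\qquad(X\in\ch),
\end{equation}
where $\perp$ denotes the component orthogonal to $\ch$.
\end{prop}

\begin{proof}
The sum defining $\mu$ is a trace, so it does not depend on the orthonormal basis. This gives the invariance. The sum vanishes for $Y\in\ck$, because $\ad(Y)$ is then skew-symmetric, and so $\mu\in\cp$. For $X\in\ch$, equation \eqref{adjoint} and the Jacobi identity give
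$$
\langle[\mu,X],X\rangle=\langle\mu,[\theta X,X]\rangle
=\sum_i\big|[\theta X,E_i]\big|^2-\sum_i\big|[X,E_i]\big|^2 .
$$
As $[X,E_i]\in\ch$, the last sum equals
$\sum_{i,j}\langle[X,E_i],E_j\rangle^2=\sum_{i,j}\langle E_i,[\theta X,E_j]\rangle^2$.
This is the contribution of the $\ch$-components to the first sum, and \eqref{squares} follows.
\end{proof}

Now let $H$ act on $M$ with cohomogeneity one and with a singular orbit $F$ that is not totally geodesic, and choose any $o\in F$. Let $\hat H\supset H$ be the identity component of the stabilizer of $F$ in $G$. It preserves the distance from $F$, so it has the same orbits as $H$. We apply Proposition \ref{identity} to the Lie algebra $\ch$ of $\hat H$.

If $Y\in\cg$ normalizes $\ch$, then $\Exp(tY)$ permutes the orbits of $\hat H$. It therefore preserves the only singular one, which means that $Y\in\ch$. Thus \eqref{squares} says that, for $X\in\ch$,
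\begin{equation}\label{key}
\langle[\mu,X],X\rangle\geq0,\quad\text{with equality only if }\theta X\in\ch .
\end{equation}

The group $\hat H_o$ fixes $\mu\in T_oM$, and it fixes no nonzero normal vector of $F$. Hence $\mu$ is tangent to $F$, and there is $T\in\ck$ with $X=T+\mu\in\ch$. The vector $[\mu,X]=[\mu,T]$ is orthogonal to $T$ because it lies in $\cp$, and orthogonal to $\mu$ by \eqref{adjoint}. So \eqref{key} yields $\theta X=T-\mu\in\ch$, and therefore
\begin{equation}\label{muinh}
\mu\in\ch .
\end{equation}

If $\mu$ were zero, \eqref{key} would give $\theta\ch=\ch$. Then $T_oF=\ch\cap\cp$, the geodesics $\Exp(tY)\cdot o$ with $Y\in T_oF$ would stay in $F$, and the homogeneous submanifold $F$ would be totally geodesic. Hence $\mu\neq0$. Let $x\in M(\infty)$ be the point to which $\mu$ points, and use the Iwasawa decomposition determined by $o$ and $x$, so that $\ca=\R\mu$ and $\alpha(\mu)>0$. By \eqref{muinh}, $\ch$ is the sum of its intersections with the eigenspaces of $\ad(\mu)$, and by \eqref{key} no negative eigenvalue occurs. Thus
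\begin{equation}\label{split}
\ch=(\ch\cap\ck_x)+\ca+(\ch\cap\cv)+(\ch\cap\cz).
\end{equation}
In particular, $\hat H$ fixes $x$.

By \eqref{split} we have $\nu_oF=V+W$, where $V$ and $W$ are the orthogonal complements of $\ch\cap\cv$ in $\cv$ and of $\ch\cap\cz$ in $\cz$. The group $\hat H_o\subset K_x$ preserves both summands and is transitive on the unit sphere of their sum, so one of them is zero. If $V=0$, then $\cz=[\cv,\cv]\subset\ch$ and $W=0$ as well, which is absurd. Hence $W=0$, the subspace $V$ is protohomogeneous, and $\cs_V\subset\ch$. The closed submanifold $F_V$ lies in $F$ and has the same dimension, so $F=F_V$.

Finally, $F$ contains the geodesic $A\cdot o$ and is not totally geodesic, so all orbits of $H$ have dimension at least two. If $H$ fixed a second point at infinity, it would preserve the geodesic joining that point to $x$, and would have an orbit of dimension at most one. This establishes the following theorem.

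\begin{thm}\label{reduction}
Suppose that $H$ acts on $M=\F H^n$ with cohomogeneity one and has a singular orbit $F$ that is not totally geodesic. Then $H$ has exactly one fixed point $x$ in $M(\infty)$. For every $o\in F$ we have $F=S_V\cdot o$, where $\cs_V=\ca+\cv_o+\cz$ is formed in the Iwasawa decomposition determined by $o$ and $x$, and $V\subset\cv$ is protohomogeneous of dimension at least two.
\end{thm}

\section{The classification}

We fix $o$ and $x$ from now on, and sort the actions by their singular orbit. For the first two types we recall the earlier results, which are also quoted in \cite{BT2}. They enter only in Corollary \ref{all}.

\smallskip
{\sc No singular orbit.} By \cite{BT1} there are two orbit equivalence classes. They are represented by $N$, whose orbits are horospheres, and by $S_V$ with $\dim V=1$.

\smallskip
{\sc Totally geodesic singular orbit.} By \cite{BB} the singular orbits of this type are, up to congruence, the subspaces $\F H^k$ with $0\leq k<n$ (and $k\neq n-1$ if $\F=\R$), where $\F H^0$ is a point, together with $\R H^n\subset\C H^n$, $\C H^n\subset\H H^n$ and $\H H^2\subset\O H^2$.

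\smallskip
{\sc Non-totally geodesic singular orbit.} For a subspace $V\subset\cv$, let $K_V$ be the identity component of its stabilizer in $K_x$. This compact group normalizes $S_V$, so $H_V=K_VS_V$ is a connected closed subgroup of $G$.

\begin{thm}\label{equivalence}
Let $V,V'\subset\cv$ be protohomogeneous subspaces of dimension at least two.
\begin{enumerate}
\item[(i)] The group $H_V$ acts with cohomogeneity one, and $F_V$ is its singular orbit. Conversely, the orbits of any cohomogeneity one action with a non-totally geodesic singular orbit are mapped by an element of $G$ onto the orbits of such a group.
\item[(ii)] The orbit $F_V$ is totally geodesic if and only if $V\F\subset V$. For $\F=\O$ this means $V=\cv$.
\item[(iii)] If $F_V$ and $F_{V'}$ are not totally geodesic, then the actions of $H_V$ and $H_{V'}$ are orbit equivalent if and only if $\Ad(k)V=V'$ for some $k\in K_x$.
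\end{enumerate}
\end{thm}

\begin{proof}
(i) We have $H_V\cdot o=F_V$. The unit sphere of $V=\nu_oF_V$ is connected, so $K_V$ is transitive on it, and $H_V$ has cohomogeneity one. The converse follows from Theorem \ref{reduction}, since $G$ is transitive on the pairs $(o,x)$ and the singular orbit determines all the orbits.

(ii) Regard $M$ as the group $AN$ with a left-invariant metric $g$. For $X,Y\in\cs_V$ and $\xi\in V$, the Koszul formula gives
$$
2g(\nabla_XY,\xi)=g([\xi,X],Y)+g([\xi,Y],X).
$$
Here $[\xi,\ca]\subset V$ is normal, $[\xi,\cz]=0$ and $[\xi,\cv_o]\subset\cz$. So the second fundamental form vanishes exactly when $[V,\cv_o]=0$. This is equivalent to $(V|\cv_o)=0$, and hence to $V\F\subset V$.

(iii) If $\Ad(k)V=V'$ with $k\in K_x$, then $kF_V=F_{V'}$. Conversely, let $kF_V=F_{V'}$ with $k\in I(M)$. After composing with an element of $S_{V'}$ we may assume $k\cdot o=o$. By Theorem \ref{reduction}, the identity component of the stabilizer of $F_{V'}$ fixes a point at infinity, and its subgroups $H_{V'}$ and $kH_Vk^{-1}$ fix only $x$ and $k\cdot x$, respectively. Hence $k\cdot x=x$. It follows that $\Ad(k)$ preserves $\cv$, and comparing normal spaces gives $\Ad(k)V=V'$. For $\F=\H,\O$ we have $k\in K_x$, and $\F=\R$ is excluded by (ii). For $\F=\C$ it may happen that $k$ acts on $\cv$ as complex conjugation followed by a unitary map. This does no harm: the linear algebra in the complex case below shows that $V$ and its conjugate are equivalent under $U(n-1)$.
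\end{proof}

It remains to list the protohomogeneous subspaces with $\dim V\geq2$ and $V\F\not\subset V$, up to the action of $K_x$. We write $\mathcal M(M)$ for the resulting moduli space, which by Theorem \ref{equivalence} is the set of orbit equivalence classes of actions with a non-totally geodesic singular orbit. The dimension $m$ of $V$ is the codimension of that orbit.

Bases and frames are always real and orthonormal with respect to $\Re(\cdot|\cdot)$. We use two elementary remarks. If all equally oriented bases of $V$ are equivalent under $K_x$, then $V$ is protohomogeneous. And two frames in $\C^{n-1}$ or $\H^{n-1}$ are equivalent under $U(n-1)$ or $Sp(n-1)$ exactly when they have the same Gram matrix $\big((e_i|e_j)\big)$.

\medskip
\fbox{$M=\R H^n$} Every subspace satisfies $V\R\subset V$, so $\mathcal M(\R H^n)$ is empty.

\medskip
\fbox{$M=\C H^n$} Let $L:V\to V$ be multiplication by $i$ followed by orthogonal projection onto $V$. It is skew-symmetric, and $\Im(u|w)=\Re(Lu|w)$ on $V$. The stabilizer of $V$ commutes with the symmetric map $L^2$. So if $V$ is protohomogeneous, then
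$$
L^2=-c^2\,{\rm id},\qquad c=\cos\varphi,\quad\varphi\in[0,\pi/2].
$$
The number $\varphi$ is the K\"ahler angle of $V$, and it is zero exactly when $V$ is complex.

Conversely, suppose that $L^2=-c^2\,{\rm id}$. If $c=0$, every basis of $V$ has the identity as its Gram matrix. If $c>0$, then $L/c$ is an orthogonal complex structure on $V$. So $m$ is even, and every unit vector $e_1\in V$ begins a basis $e_1,Le_1/c,e_2,Le_2/c,\dots$, whose Gram matrix is block diagonal with blocks
$$
\begin{pmatrix}1&ic\\-ic&1\end{pmatrix}.
$$
In both cases every unit vector begins a basis whose Gram matrix depends only on $m$ and $\varphi$. Hence $V$ is protohomogeneous, and $(m,\varphi)$ determines it up to $U(n-1)$. Complex conjugation changes neither $m$ nor $\varphi$, which proves the claim used in Theorem \ref{equivalence}(iii). For $\varphi>0$ the above matrices are positive definite, so they occur as Gram matrices in $\C^{n-1}$ exactly when $m\leq n-1$. We obtain:

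\begin{thm}\label{complex}
For $n\geq2$, the codimension $m$ and the K\"ahler angle $\varphi$ of the normal spaces of the singular orbit identify $\mathcal M(\C H^n)$ with
$$
\{(m,\pi/2)\mid 2\leq m\leq n-1\}\ \cup\
\{(m,\varphi)\mid 2\leq m\leq n-1,\ m\text{ even},\ 0<\varphi<\pi/2\}.
$$
In particular, all singular orbits of cohomogeneity one actions on $\C H^2$ are totally geodesic.
\end{thm}

\smallskip
\fbox{$M=\H H^n$} For $n=2$ the group $K_x$ acts on $\cv=\R^4$ as $SO(4)$, which is transitive on $2$-frames and on $3$-frames. So each $m\in\{2,3\}$ contributes one class, while $V=\cv$ is quaternionic.

Now let $n\geq3$ and $m=2$. A plane is never quaternionic. The Gram matrix of a $2$-frame is determined by $q=(e_1|e_2)\in\Im\H$, and the factor $Sp(1)$ acts on $q$ by conjugation. Hence two $2$-frames are equivalent under $K_x$ exactly when they have the same value of $|q|$. A change of basis in $V$ multiplies $q$ by $\pm1$. Thus every plane is protohomogeneous, and $|q|=\cos\varphi$ is a complete invariant. All $\varphi\in[0,\pi/2]$ occur, as the frame $(1,0,\dots,0)$, $(i\cos\varphi,\sin\varphi,0,\dots,0)$ shows. In the language of \cite{BB}, this plane has quaternionic K\"ahler angle $(\varphi,\pi/2,\pi/2)$.

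\begin{thm}\label{quaternionic}
The codimension of the singular orbit identifies $\mathcal M(\H H^2)$ with $\{2,3\}$. For $n\geq3$, the angle $\varphi$ identifies the part of $\mathcal M(\H H^n)$ where the codimension is two with $[0,\pi/2]$.
\end{thm}

\smallskip
\fbox{$M=\O H^2$} We use the following classical description of the spin representation; see \cite{HL} and \cite{SW}. The group $\Spin(7)$ preserves a nonzero alternating $4$-form $\Phi$ on $\R^8$, the Cayley form. It is transitive on the $1$-frames, $2$-frames and $3$-frames, with stabilizers $G_2$, $SU(3)$ and $SU(2)$. The last group acts on the orthogonal complement $\R^5=\R\oplus\C^2$ of the $3$-frame by the sum of the trivial and the standard representation.

For $m=2,3$, transitivity on $m$-frames gives one class of subspaces, and they are protohomogeneous. For $m=6,7$ there is again one class, as one sees from the orthogonal complement $\cv_o$. Transitivity on $(9-m)$-frames shows that the pointwise stabilizer of $\cv_o$ is transitive on the unit sphere of $V$. For $m=5$, the stabilizer of $V$ normalizes the pointwise stabilizer $SU(2)$ of $\cv_o$. It therefore preserves the line in $V$ fixed by $SU(2)$, and $V$ is not protohomogeneous. The case $m=8$ is totally geodesic.

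Let $m=4$, and fix a $3$-frame $e_1,e_2,e_3$. The linear form $\Phi(e_1,e_2,e_3,\cdot)$ on $\R\oplus\C^2$ is $SU(2)$-invariant. It is nonzero, since otherwise $\Phi$ would vanish by transitivity on $3$-frames. After scaling $\Phi$, it is therefore the coordinate on the summand $\R$, whose level sets in the unit sphere are the orbits of $SU(2)$. Consequently two $4$-frames are equivalent under $\Spin(7)$ exactly when $\Phi$ takes the same value on them, and the possible values form the interval $[-1,1]$. A change of basis in $V$ multiplies this value by the determinant. So every $4$-plane is protohomogeneous, and the absolute value of $\Phi$ on a basis is a complete invariant.

\begin{thm}\label{cayley}
The moduli space $\mathcal M(\O H^2)$ is $\{2,3,6,7\}\cup(\{4\}\times[0,1])$. The integer is the codimension of the singular orbit, and the parameter in $[0,1]$ is the absolute value of the Cayley form on an orthonormal basis of the normal space.
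\end{thm}

Adding the two types recalled at the beginning of this section, we arrive at the full lists.

\begin{cor}\label{all}
Let $M$ be $\C H^n$, $\H H^2$ or $\O H^2$. Up to orbit equivalence, the cohomogeneity one actions on $M$ are the two actions without singular orbit, the actions with one of the totally geodesic singular orbits listed above, and the actions of the groups $H_V$ parametrized in Theorems \ref{complex}--\ref{cayley}. Every homogeneous hypersurface of $M$ is thus congruent to a horosphere, to an orbit of $S_V$ with $\dim V=1$, or to a tube around one of these singular orbits.
\end{cor}

\end{document}
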